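\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\U}{\mathbf U}
\newcommand{\ST}[1]{p_{\mathrm{ST}}(#1)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Spectral multipliers on two-step groups of variable rank]{Spectral multipliers on two-step stratified Lie groups with group structure of variable rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

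\begin{abstract}
We prove $L^p$ spectral multiplier estimates of the sharp order $s>d|1/p-1/2|$ for sub-Laplacians on two-step stratified Lie groups whose structure matrices may change rank and have crossing eigenvalues. This removes both structural assumptions from a theorem of Niedorf and enlarges its range of $p$. We reach the Stein--Tomas exponent of the first layer for all groups whose second layer has dimension at most two, for almost all groups with $d_2\le \lfloor d_1/2\rfloor+1$, for direct products of such groups, and for the free group $N_{3,2}$. The proof rests on a bound, valid on every two-step group, for the average volume of the supports of spectrally localized convolution kernels.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded Borel function $F$ on $\R$ and a fixed non-zero $\eta\in C_c^\infty(0,\infty)$, put
\[
\|F\|_{L^2_{s,\mathrm{sloc}}}=\sup_{t>0}\|F(t\,\cdot)\eta\|_{L^2_s(\R)}.
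\]
For real $n\ge1$, let $\ST n=2(n+1)/(n+3)$ be the Stein--Tomas exponent. By work of Fefferman, Christ and Seeger \cite{Fe73,Ch85,Se86}, finiteness of this norm for some $s>d(1/p-1/2)$ makes $F(-\Delta)$ bounded on $L^p(\R^d)$ when $1<p\le \ST d$.

We study the corresponding question on a two-step stratified Lie group $G=\R^{d_1}\times\R^{d_2}$ of dimension $d=d_1+d_2$. Such a group is given by linearly independent skew-symmetric $d_1\times d_1$ matrices $J_1,\dots,J_{d_2}$. With $J_\mu=\sum_k\mu_kJ_k$, its product is
\[
(x,u)(x',u')=(x+x',u+u'+\tfrac12[x,x']),\qquad \mu\cdot[x,x']=\langle J_\mu x,x'\rangle .
\]
In suitable coordinates, every homogeneous sub-Laplacian on $G$ has the form
\[
L=-\sum_{i=1}^{d_1}X_i^2,\qquad X_i=\partial_{x_i}+\frac12\sum_{k=1}^{d_2}(J_kx)_i\,\partial_{u_k}.
\]

Christ \cite{Ch91} and Mauceri and Meda \cite{MaMe90} proved that $s>Q/2$, where $Q=d_1+2d_2$, gives boundedness of $F(L)$ for all $1<p<\infty$. The order $d/2$ suffices on Heisenberg type groups \cite{He93,MuSt94} and on several classes of degenerate groups \cite{MM13,MM14,Ma15}. For fixed $p$, no order below $d|1/p-1/2|$ is possible \cite{MMN23}. Yang \cite{Ya26} has recently constructed two-step groups on which $s>d|1/p-1/2|$ is not sufficient for $p$ near $1$. Some hypothesis on $G$ is therefore needed.

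The positive results for $p>1$ that we know of in the literature all require $\rank J_\mu$ to be constant for $\mu\ne0$. Niedorf \cite{Ni24,Ni25M} treated M\'etivier groups, where these matrices are invertible, for $p$ up to at most $\ST{d_2}$. M\"uller, Niedorf, Seeger and Stovall \cite{MNSS26} treated Heisenberg groups for $p\le 2(d_1+2)/(d_1+5)$.

Our starting point is Niedorf's theorem on degenerate groups \cite[Theorem~1.1]{Ni25}. It has three hypotheses. Its Assumption~A asks that $\R^{d_1}$ split into fixed orthogonal invariant blocks, on each of which $J_\mu^2$ has constant rank and a single non-zero eigenvalue. Its Assumption~B asks that every $\ker J_\mu$, $\mu\neq0$, be abelian. The third hypothesis is
\begin{equation}\label{eq:dim}
\bar d_1:=\min_{\mu\ne0}\rank J_\mu\ \ge\ d_2-1 .
\end{equation}
We show that \eqref{eq:dim} alone is enough, and in a larger range of $p$.

\begin{theorem}\label{thm:main}
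Let $G$ be any two-step stratified Lie group satisfying \eqref{eq:dim}. Put
\[
n=\min\{d_1,\ d_1+\bar d_1-2(d_2-1)\},
\]
unless this number is $1$, in which case put $n=3$. For $1\le p\le\ST n$ we have:
\begin{enumerate}
\item If $p>1$ and $s>d(1/p-1/2)$, then $\|F(L)\|_{p\to p}\le C_{p,s}\|F\|_{L^2_{s,\mathrm{sloc}}}$ for all bounded Borel functions $F$.
\item If $\delta>d(1/p-1/2)-1/2$, then $\sup_{t>0}\|(1-tL)_+^\delta\|_{p\to p}<\infty$.
\end{enumerate}
\end{theorem}

The exponent obtained at the end of \cite[Section~7]{Ni25} equals $\ST{n'}$ with
\[
n'=1+\frac{2(d_2-1)}{2d_2^2-d_2+1}\,(\bar d_1-d_2+1),
\]
and $n'<n$ in all cases. For instance, for $N\ge1$ copies of $N_{3,2}$ glued along their centers, the range $p\le 2-8/(N+7)$ becomes $p\le 2-4/(3N+3)$. On $N_{3,2}$ itself, the single exponent $p=1$ becomes the interval $[1,4/3]$.

The minimal rank in Theorem~\ref{thm:main} can largely be replaced by an average. Let
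\[
\gamma=\inf\Big\{g\ge0:\int_{\R^{d_2}}\det(1+J_\mu)^{-1/2}(1+|\mu|)^{-1-g}\,d\mu<\infty\Big\}.
\]
Since $\det(1+J_\mu)\gtrsim(1+|\mu|)^{\bar d_1}$, we have
\begin{equation}\label{eq:gamma}
\gamma\le(d_2-1-\bar d_1/2)_+ .
\end{equation}

\begin{theorem}\label{thm:gamma}
If $2\gamma\le\bar d_1$, then \textup{(1)} and \textup{(2)} hold for $1\le p\le\ST{d_1-2\gamma}$.
\end{theorem}

Here $d_1-2\gamma\ge1$. This is clear if $\bar d_1<d_1$. For M\'etivier groups, \eqref{eq:gamma} and $d_2<d_1$ give $d_1-2\gamma\ge\min\{d_1,4\}$. The two theorems and their proofs yield the following.

\begin{corollary}\label{cor}
Statements \textup{(1)} and \textup{(2)} hold for $1\le p\le 2(d_1+1)/(d_1+3)$ in each of these cases:
\begin{itemize}
\item[(a)] $\bar d_1\ge2(d_2-1)$, which includes every group with $d_2\le2$;
\item[(b)] $d_2=3$ and the center of $G$ has codimension at least $5$;
\item[(c)] $d_2\le\lfloor d_1/2\rfloor+1$ and $(J_1,\dots,J_{d_2})$ lies outside a certain Lebesgue null set;
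\item[(d)] $G$ is a direct product of groups from \textup{(a)--(c)}, M\'etivier groups, Heisenberg--Reiter groups and abelian groups, and $L$ is a sum of sub-Laplacians on the factors;
\item[(e)] $G=N_{3,2}$.
\end{itemize}
On every group with $d_2\in\{3,4\}$ they hold for $1\le p\le2(d_1-1)/(d_1+1)$.
\end{corollary}

The order of smoothness in (1) is sharp by \cite{MMN23}. We do not claim that the ranges of $p$ are optimal. In particular, we leave open whether $n=d_1$ is admissible under \eqref{eq:dim} alone.

From \cite{Ni25} we take the decomposition of the central frequency into caps, and the plan of combining restriction type estimates with support information. Three further ingredients are needed.
\begin{itemize}
\item Near points where the rank drops, the kernels spread out in the second layer. In \cite{MM14,MM16} this is controlled through derivatives of eigenvalues and eigenprojections. We use derivatives of the resolvent of $J_\mu$ instead. B\'ezout's theorem then shows that, on average, the spreading costs only a power of a logarithm.
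\item We derive the restriction type estimate from Mehler's formula by the dyadic argument of Tomas. The decomposition near the singular times follows the idea of \cite{MuSe15}.
\item We sum over caps by sorting the input according to its local mass, in the spirit of the density decompositions of \cite{HNS11}.
\end{itemize}

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains the geometry and the examples, and Section~\ref{sec:restr} the restriction type estimate. In Section~\ref{sec:red} we pass to dyadic multipliers, whose kernels are localized in Section~\ref{sec:loc}. Theorem~\ref{thm:gamma} is proved in Section~\ref{sec:proof}. Section~\ref{sec:one} treats the remaining case of Theorem~\ref{thm:main}, which includes $N_{3,2}$.

\subsection*{Notation}
We write $\sigma=1/p-1/2$, $\langle \zeta\rangle=1+|\zeta|$ and $\delta_a(x,u)=(ax,a^2u)$. The Fourier transform of $f$ in $u$ is $f^\mu(x)=\int f(x,u)e^{-i\mu\cdot u}du$, and $\U=-i\nabla_u$. Constants in $\lesssim$ and $\sim$ may depend on $G$, $p$ and fixed cutoff functions. Given a large parameter $R$ (called $T$ in Section~\ref{sec:prelim}), $A\lessapprox B$ means that $A\le C_\eps R^{C\eps}B$ for all small $\eps>0$, with $C$ independent of $\eps$. The quantities $A,B$ may themselves depend on $\eps$.

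\section{Preliminaries}\label{sec:prelim}

\subsection{The matrices $J_\mu$}
Let $m=\lfloor d_1/2\rfloor$. Write the eigenvalues of $J_\zeta$ as $\pm ib_k^\zeta$ with $b_1^\zeta\ge\dots\ge b_m^\zeta\ge0$, together with an additional zero if $d_1$ is odd. Put
\[
\Lambda(\zeta)=\det(1+J_\zeta)^{1/2}\sim\prod_{k=1}^m(1+b_k^\zeta).
\]
By compactness, $b_k^\theta\sim1$ for $|\theta|=1$ and $k\le\bar d_1/2$. Hence, for $0\le h\le\bar d_1/2$, $T\ge1$ and $0\le\tau\lesssim T$,
\begin{equation}\label{eq:mono}
1\lesssim(1+\tau)^{-h}\Lambda(\tau\theta)\lesssim T^{-h}\Lambda(T\theta).
\end{equation}

\subsection{A family of boxes}
For $\zeta,\nu\in\R^{d_2}$ define
\[
\|\nu\|_\zeta=\sup_{\beta\ge1}\ \beta\,\big\|(\beta+J_\zeta)^{-1}J_\nu(\beta+J_\zeta)^{-1}\big\| ,
\]
and let $H_\zeta=V_\zeta\times W_\zeta\subseteq G$, where
\[
V_\zeta=\{x:|x|^2+|J_\zeta x|^2<1\},\qquad
W_\zeta=\{u:|\nu\cdot u|<\|\nu\|_\zeta\text{ for all }\nu\ne0\}.
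\]
Then $|V_\zeta|\sim\Lambda(\zeta)^{-2}$. If $(v_k)$ is an orthonormal basis of $\mathbb C^{d_1}$ with $J_\zeta v_k=i\lambda_kv_k$, then
\begin{equation}\label{eq:entries}
\|\nu\|_\zeta\sim\max_{k,l}\frac{|\langle J_\nu v_k,v_l\rangle|}{1+|\lambda_k|+|\lambda_l|}.
\end{equation}
Indeed, $\beta/((\beta+|\lambda_k|)(\beta+|\lambda_l|))\lesssim(1+|\lambda_k|+|\lambda_l|)^{-1}$, and the two sides are comparable when $\beta\sim1+|\lambda_k|+|\lambda_l|$. We also set
\[
M_\zeta(t)=2\int_0^te^{2t'J_\zeta}\,dt'.
\]

\begin{lemma}\label{lem:box}
The following hold uniformly in $\zeta$.
\begin{itemize}
\item[(a)] $\langle\zeta\rangle^{-1}|\nu|\lesssim\|\nu\|_\zeta\lesssim|\nu|$.
\item[(b)] $H_\zeta^{-1}=H_\zeta$ and $H_\zeta H_\zeta\subseteq\delta_2H_\zeta$.
\item[(c)] For $|t|\le1$, the matrix $M_\zeta(t)$ maps the unit ball into $3V_\zeta$, and
\[
\Big\|\int_0^tM_\zeta'(t')^\intercal J_\nu M_\zeta(t')\,dt'\Big\|\lesssim\|\nu\|_\zeta .
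\]
\item[(d)] If $\zeta'=a\zeta+O(1)$ with $a\sim1$, then $\|\nu\|_{\zeta'}\sim\|\nu\|_\zeta$, $\Lambda(\zeta')\sim\Lambda(\zeta)$ and $H_{\zeta'}\subseteq\delta_CH_\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:entries} and $\|J_\nu\|\sim|\nu|$.

For (b), write $x,x'\in V_\zeta$ as $x=(1+J_\zeta)^{-1}v$ and $x'=(1-J_\zeta)^{-1}v'$ with $|v|,|v'|<1$. Taking $\beta=1$ shows that $[x,x']\in W_\zeta$.

The first claim of (c) holds because $\|M_\zeta(t)\|\le2$ and $\|J_\zeta M_\zeta(t)\|\le2$. Next, $M_\zeta(t)v_k=m_k(t)v_k$ with $|m_k|\lesssim\langle\lambda_k\rangle^{-1}$ and $|m_k'|=2$. Thus $\int_0^tm_k\overline{m_l'}$ is $O(\langle\lambda_k\rangle^{-1})$, and an integration by parts shows that it is also $O(\langle\lambda_l\rangle^{-1})$. Now apply \eqref{eq:entries}.

In (d) we have $|(\beta\pm J_{\zeta'})x|\sim\beta|x|+|J_\zeta x|\sim|(\beta\pm J_\zeta)x|$ for all $\beta\ge1$. Therefore $(\beta+J_{\zeta'})^{-1}=(\beta+J_\zeta)^{-1}B=B'(\beta+J_\zeta)^{-1}$, where $B$, $B'$ and their inverses are uniformly bounded. All three claims follow.
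\end{proof}

If the rank drops near $\zeta$, the set $W_\zeta$ can be much larger than a ball of radius $\langle\zeta\rangle^{-1}$. The next lemma shows that this has almost no effect on its average volume.

\begin{lemma}\label{lem:bezout}
On every two-step group, $\int_{|\zeta|\le T}|W_\zeta|\,d\zeta\lesssim(\log T)^{d_2}$ for $T\ge2$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the matrix entries of the functions $\zeta\mapsto\beta(\beta+J_\zeta)^{-1}$, for dyadic $\beta\in[1,CT]$. This family has $O(\log T)$ members, each with values in $[-1,1]$. The derivative of $\beta(\beta+J_\zeta)^{-1}$ in the direction $\nu$ is $-\beta(\beta+J_\zeta)^{-1}J_\nu(\beta+J_\zeta)^{-1}$. So the proof of \eqref{eq:entries} gives
\[
\|\nu\|_\zeta\sim\max_{\phi\in\mathcal F}|\nu\cdot\nabla\phi(\zeta)|\qquad\text{for }|\zeta|\le T.
\]
Hence $W_\zeta$ lies in a fixed multiple of the convex hull of the vectors $\pm\nabla\phi(\zeta)$. Choose $d_2$ of these vectors with maximal determinant. By Cramer's rule, the hull lies in the symmetric parallelepiped that they span. It follows that
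\[
|W_\zeta|\lesssim\sum_{\Phi\in\mathcal F^{d_2}}|\det D\Phi(\zeta)|.
\]
After clearing denominators, $\Phi(\zeta)=c$ is a system of $d_2$ polynomial equations of degree at most $d_1$. By B\'ezout's theorem it has at most $d_1^{d_2}$ solutions with $\det D\Phi(\zeta)\ne0$. The area formula now gives $\int_{\R^{d_2}}|\det D\Phi|\le(2d_1)^{d_2}$.
\end{proof}

\subsection{A volume condition}

\begin{definition}
Let $g\ge0$. We say that $G$ satisfies $(\mathrm{Vol}_g)$ if, for every $T\ge2$, the ball $\{|\zeta|\le T\}$ can be covered by $\lessapprox1$ Borel sets $\Sigma$ such that
\[
\Big|\bigcup_{\zeta\in\Sigma}H_\zeta\Big|\cdot|\Sigma|\cdot\sup_{\zeta\in\Sigma}\Lambda(\zeta)\lessapprox T^g .
\]
\end{definition}

\begin{proposition}\label{prop:vol}
Every two-step group satisfies $(\mathrm{Vol}_\gamma)$.
\end{proposition}

\begin{proof}
Split the ball into $O(\log^3T)$ sets $\Sigma$ on which $\langle\zeta\rangle\sim T_0$, $\Lambda(\zeta)\sim\Lambda_0$ and $|W_\zeta|\sim w_0$. By Lemma~\ref{lem:bezout}, $w_0|\Sigma|\lessapprox1$.

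Cover the shell $\langle\zeta\rangle\sim T_0$ by boundedly overlapping sectors over caps of radius $\sim1/T_0$, using a single ball if $T_0\sim1$. Each piece has measure $\sim T_0$, and Lemma~\ref{lem:box}(d) applies to any two of its points. If $N$ pieces meet $\Sigma$, then
\[
NT_0\Lambda_0^{-1}\lesssim\int_{|\zeta|\lesssim T_0}\Lambda(\zeta)^{-1}d\zeta\lessapprox T_0^{1+\gamma}.
\]
Consequently $|\bigcup_{\zeta\in\Sigma}H_\zeta|\lesssim N\Lambda_0^{-2}w_0\lessapprox T^\gamma\Lambda_0^{-1}w_0$, which proves the claim.
\end{proof}

\subsection{Some examples}

\begin{lemma}\label{lem:const}
\textup{(a)} The condition $(\mathrm{Vol}_0)$ is preserved under direct products and under adding abelian factors.

\textup{(b)} If $\rank J_\mu=\bar d_1$ for all $\mu\ne0$, then $\|\nu\|_\zeta\sim\langle\zeta\rangle^{-1}|\nu|$. If, in addition, all these kernels $\ker J_\mu$ lie in one subspace of codimension at least $\bar d_1/2$, then $(\mathrm{Vol}_0)$ holds.
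\end{lemma}

\begin{proof}
(a) On a product, $H_{(\zeta',\zeta'')}\subseteq H_{\zeta'}\times H_{\zeta''}$ and $\Lambda$ is multiplicative. So we may use products of the covering sets.

(b) The orthogonal projection $P_0^\mu$ onto $\ker J_\mu$ is smooth in $\mu\ne0$. Differentiating $J_\mu P_0^\mu=0$ and multiplying by $P_0^\mu$ gives $P_0^\mu J_\nu P_0^\mu=0$. (This classical fact, due to Duflo and Vergne, shows that Assumption~A of \cite{Ni25} implies Assumption~B.) The non-zero eigenvalues of $J_\zeta$ have size $\sim|\zeta|$, so \eqref{eq:entries} gives the first claim.

For the second claim, let $\Sigma$ be a shell $\langle\zeta\rangle\sim T_0$. All $V_\zeta$, $\zeta\in\Sigma$, lie in the unit ball and within $O(1/T_0)$ of the given subspace. The three factors in the definition are thus $O(T_0^{-\bar d_1/2-d_2})$, $O(T_0^{d_2})$ and $O(T_0^{\bar d_1/2})$.
\end{proof}

Part (b) applies to M\'etivier groups. It also applies to the Heisenberg--Reiter group with first layer $\R^{d_2\times N}\times\R^N$, where $\bar d_1=2N$ and the kernels lie in $\R^{d_2\times N}\times\{0\}$.

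\begin{lemma}\label{lem:ex}
In cases \textup{(a)--(c)} of Corollary~\ref{cor} we have $\gamma=0$. Every group with $d_2\le4$ satisfies $(\mathrm{Vol}_1)$.
\end{lemma}

\begin{proof}
Case (a) follows from \eqref{eq:gamma}, and so does $\gamma\le1$ for $d_2\le3$.

Let $q(\mu)$ be a linear combination of the principal $2k\times2k$ Pfaffians of $J_\mu$. Then $\Lambda\gtrsim1+|q|\gtrsim|q|^a$ for $0<a<1$. If $|q|^{-a}$ is integrable on the unit sphere for all such $a$, then polar coordinates give
\begin{equation}\label{eq:pf}
\gamma\le(d_2-1-k)_+ .
\end{equation}

For (c), let $J_1,\dots,J_{d_2}$ be independent standard Gaussian skew-symmetric matrices. Each $J_\theta$ with $|\theta|=1$ has the same law. A $2m\times2m$ Pfaffian is affine in each entry, and $\mathbb E|A\xi+B|^{-a}\lesssim|A|^{-a}$ for a standard Gaussian $\xi$. Induction on the number of variables gives $\mathbb E|q(\theta)|^{-a}<\infty$ for this Pfaffian. By Fubini's theorem, \eqref{eq:pf} holds almost surely with $k=m$.

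Now let $d_2\in\{3,4\}$ and $k=2$, so that the $q$ are quadratic forms. If one of them has rank at least $2$, then \eqref{eq:pf} applies, because $|\mu_1^2\pm\mu_2^2+c|^{-a}$ is locally integrable uniformly in $c$. In that case $\gamma\le d_2-3$.

Otherwise all $q$ are multiples of the square of one linear form. Then the space of two-forms $\langle J_\mu\cdot,\cdot\rangle$ has a basis $\omega_1,\dots,\omega_{d_2}$ with $\omega_i\wedge\omega_j=0$ unless $i=j=d_2$. This forces
\[
\omega_1=e_0\wedge e_1,\qquad\omega_2=e_0\wedge e_2,\qquad\omega_j=e_0\wedge f_j+c_j\,e_1\wedge e_2\quad(j\ge3),
\]
with independent covectors $e_0,e_1,e_2$. If $d_2=3$, only four covectors occur, so the center has codimension at most $4$. This proves (b).

If $d_2=4$, let $\bar f_j$ be the class of $f_j$ modulo $e_0,e_1,e_2$. The pairs $(\bar f_3,c_3)$ and $(\bar f_4,c_4)$ are linearly independent, while $c_3\bar f_3=0$ and $c_4\bar f_3+c_3\bar f_4=0$. Hence $c_3=c_4=0$. All non-zero forms then have rank $2$ and kernel inside $\ker e_0$, so Lemma~\ref{lem:const}(b) applies.
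\end{proof}

\section{Restriction type estimates on sectors}\label{sec:restr}

Fix $\psi\in C_c^\infty(0,\infty)$. For $\rho\ge1$ and a Borel set $\Theta\subseteq S^{d_2-1}$, consider the sector
\begin{equation}\label{eq:sector}
\Omega=\{\lambda\theta:\ 1/(2\rho)\le\lambda\le2/\rho,\ \theta\in\Theta\}.
\end{equation}

\begin{proposition}\label{prop:restr}
Let $G$ be any two-step group. Let $0\le h\le\bar d_1/2$ with $n:=d_1-2h>1$, and let $p=\ST n$. Let $R\ge1$, $T=\max\{1,R/\rho\}$ and $\Lambda_0=\sup_{\theta\in\Theta}\Lambda(T\theta)$. If $\|F\|_2\le1$ and $\supp\hat F\subseteq[-R,R]$, then
\[
\|(F\psi)(L)\one_\Omega(\U)f\|_2\lessapprox\big(|\Omega|\Lambda_0T^{-h}\big)^\sigma
\min\big\{\|f\|_p,\ \|f\|_1^{2\sigma}\|\one_\Omega(\U)f\|_2^{1-2\sigma}\big\}.
\]
\end{proposition}

The projection $\one_\Omega(\U)$ on the right will allow us to sum over sectors without loss.

\begin{proof}
\emph{Step 1: a positive majorant.} Choose $\phi\ge0$ with $\hat\phi\in C_c^\infty(\R)$ and $\phi\ge1$ on $[-1,1]$. Let $I\subseteq(0,\infty)$ be a compact interval with $\supp\psi$ in its interior. The function $w(\eta)=\sup_{|\xi-\eta|\le1/R}|F(\xi)|^2$ satisfies $\int w\lesssim\|F\|_2^2+R^{-2}\|F'\|_2^2\lesssim1$. For $\mu\in\Omega$ and $\xi\ge0$,
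\[
|(F\psi)(\xi)|^2\lesssim\int_Iw(\eta)\,R\phi(R(\xi-\eta))\,e^{-\xi/(\rho|\mu|)}\,d\eta .
\]
So it suffices to estimate $\langle\mathcal Tf,f\rangle$, uniformly in $\eta\in I$, for
\[
\mathcal T=\int\hat\phi(t/R)\,e^{-it\eta}\,e^{itL-L/(\rho|\U|)}\,dt\ \one_\Omega(\U).
\]

We split $\mathcal T$ into pieces, each a function of $(L,\U)$ containing the factor $\one_\Omega(\U)$. Suppose a piece $\mathcal T'$ has $L^2$ norm $O(a)$ and convolution kernel $O(b|\Omega|)$. Then, by the Riesz--Thorin theorem and by taking a geometric mean of the two bounds,
\begin{equation}\label{eq:ab}
|\langle\mathcal T'f,f\rangle|\lesssim a^{1-2\sigma}(b|\Omega|)^{2\sigma}\min\big\{\|f\|_p,\|f\|_1^{2\sigma}\|\one_\Omega(\U)f\|_2^{1-2\sigma}\big\}^2 .
\end{equation}

\emph{Step 2: Mehler's formula.} Write $\mu=\lambda\theta$ with $|\theta|=1$, and put $\tau=t\lambda$, $z=1/\rho-i\tau$ and $b_k=b_k^\theta$. At frequency $\mu$, the operator $e^{itL-L/(\rho|\U|)}$ acts as $e^{-(z/\lambda)L}$. By Mehler's formula (\cite[Proposition~4]{MM16}; see \cite[Lemma~2.1]{Ya26} for complex times), the partial Fourier transform of its kernel is
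\[
\lambda^{d_1/2}c(z,\theta)\,e^{-\lambda q_{z,\theta}(x)},\qquad c(z,\theta)=(4\pi z)^{-d_1/2}\prod_{k=1}^m\frac{zb_k}{\sinh(zb_k)}.
\]
Here $q_{z,\theta}(x)=\frac14\langle|J_\theta|\coth(z|J_\theta|)x,x\rangle$ has non-negative real part. Once $\tau$ is fixed, neither $c$ nor $q$ depends on $\lambda$.

Decompose $\hat\phi(t/R)=\sum_r\varphi_r(t)$ smoothly over dyadic $1\le r\lesssim R$, with $|t|\lesssim1$ on $\supp\varphi_1$ and $|t|\sim r$ on $\supp\varphi_r$ for $r\ge2$. We have
\begin{equation}\label{eq:sinh}
|\sinh(zb_k)|^2=\sinh^2(b_k/\rho)+\sin^2(\tau b_k).
\end{equation}
In particular $|c|\lesssim\rho^{d_1/2}$. So the piece $r=1$ satisfies \eqref{eq:ab} with $a=b=1$, which is enough by \eqref{eq:mono}.

\emph{Step 3: the singular times.} Let $r\ge2$, so that $|z|\sim|\tau|\sim\tau_r:=r/\rho$. Put $\kappa_k=\min\{1,\dist(\tau b_k,\pi\Z\setminus\{0\})\}$. For dyadic $\kappa\in[1/r,1]$, let $D_\kappa$ be the set of $(\tau,\theta)$ with
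\[
\kappa\le\max\{1/r,\ \min_k\kappa_k\}<2\kappa .
\]
As $\tau$ ranges over $|\tau|\lesssim\tau_r$, the number $\tau b_k$ comes within distance $1$ of $O(\tau_rb_k)$ non-zero multiples of $\pi$. Hence, for each $\theta$, the relevant $\tau$ in $D_\kappa$ form a set of measure $O(\kappa\tau_r)$. The piece $\mathcal T_{r,\kappa}$ of $\mathcal T$ defined by the cutoff $\varphi_r(t)\one_{D_\kappa}(t\lambda,\theta)$ therefore has $L^2$ norm $O(a)$ with $a=\kappa r$.

Treating $|\tau|b_k\le\pi/2$ and $|\tau|b_k>\pi/2$ separately, we get from \eqref{eq:sinh}
\[
\Big|\frac{zb_k}{\sinh(zb_k)}\Big|\lesssim\frac{1+\tau_rb_k}{\kappa_k+b_k/\rho}.
\]
If $\kappa_k<1$, then $b_k\gtrsim1/\tau_r$ and so $b_k/\rho\gtrsim1/r$. Thus on $D_\kappa$ every denominator is $\gtrsim\kappa$. For $k\le\bar d_1/2$ it is also $\gtrsim1/\min\{r,\rho\}$. As $h\le\bar d_1/2$ and $m-h\le n/2$, we obtain
\begin{equation}\label{eq:c}
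|c(z,\theta)|\lesssim\tau_r^{-d_1/2}\Lambda(\tau_r\theta)\min\{r,\rho\}^h\,\kappa^{-n/2}\qquad\text{on }D_\kappa .
\end{equation}

\emph{Step 4: the radial integral.} Up to a constant, the kernel of $\mathcal T_{r,\kappa}$ is
\[
\int_\Theta\int\one_{D_\kappa}(\tau,\theta)\,c(z,\theta)\int_{1/(2\rho)}^{2/\rho}\varphi_r(\tau/\lambda)\lambda^{d_1/2+d_2-2}e^{-\lambda q_{z,\theta}(x)}e^{i(\lambda\theta\cdot u-\tau\eta/\lambda)}\,d\lambda\,d\tau\,d\theta .
\]
The phase of the inner integral is $-\tau\eta/\lambda$ plus a linear function of $\lambda$, so its second derivative has size $\sim r\rho^2$. The factor $e^{-\lambda\operatorname{Re}q}$ is monotone and at most $1$. By van der Corput's lemma, the inner integral is $O(\rho^{1-d_1/2-d_2}r^{-1/2})$. With \eqref{eq:c} and \eqref{eq:mono}, the kernel is bounded by a constant times
\[
|\Omega|\,r^{-(n-1)/2}\kappa^{1-n/2}\sup_{\theta\in\Theta}\frac{\Lambda(\tau_r\theta)}{(1+\tau_r)^{h}}\lesssim|\Omega|\,b,\qquad b:=r^{-(n-1)/2}\kappa^{1-n/2}\Lambda_0T^{-h}.
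\]
Since $\sigma=1/(n+1)$, we have $a^{1-2\sigma}b^{2\sigma}=(\kappa^{1/2}\Lambda_0T^{-h})^{2\sigma}$. Summing \eqref{eq:ab} over $\kappa$ and over the $O(\log(2R))$ values of $r$ completes the proof.
\end{proof}

\section{Reduction to dyadic spectral multipliers}\label{sec:red}

\subsection{Dyadic multipliers}
Let $1\le p_*\le\ST{d_1}$, so that $d\sigma\ge1$ for $p\le p_*$. To prove (1) and (2) for $1\le p\le p_*$, it suffices to show
\begin{equation}\label{eq:goal}
\|(F\psi)(L)\|_{p\to p}\lessapprox R^{d\sigma}\qquad\text{for }p=1\text{ and }p=p_*,
\end{equation}
whenever $\psi\in C_c^\infty(0,\infty)$, $R\ge2$ is dyadic, $\|F\|_2\le1$ and $\supp\hat F\subseteq[-R,R]$.

Indeed, interpolation extends \eqref{eq:goal} to all $p\in[1,p_*]$. A Littlewood--Paley decomposition then gives $\|(F\psi)(L)\|_{p\to p}\lesssim\|F\|_{L^2_s}$ for all $F$ and $s>d\sigma$, and likewise with $\sqrt L$ in place of $L$.

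We now use \cite[Corollary~6.2]{Ni24}, restated as \cite[Theorem~4.1]{Ni25}. For even $F$ supported in $\pm[1/2,2]$, let $F^{(\iota)}$ be its Littlewood--Paley piece of frequency $\sim2^\iota$. The cited result says that, on any two-step group, (1) and (2) follow from the bounds
\[
\|F^{(\iota)}(\sqrt L)\|_{p\to p}\lesssim2^{-c\iota}\|F\|_{L^2_s},\qquad 1\le p\le p_*,\quad s>\max\{d\sigma,1/2\},
\]
with some $c=c(p,s)>0$. Take $\psi=1$ on $[1/4,4]$. The part $F^{(\iota)}\psi$ satisfies this bound by the preceding paragraph, applied with an order between $d\sigma$ and $s$. The part $F^{(\iota)}(1-\psi(|\cdot|))$ is an even Schwartz function whose seminorms are $O(2^{-\iota}\|F\|_2)$. It is handled by Hulanicki's theorem \cite{Hu84}, according to which Schwartz multipliers of $L$ have Schwartz kernels, with continuous dependence.

\subsection{Decomposition into sectors}
Fix $\psi$, $R$ and $F$ as in \eqref{eq:goal}. By \cite[Lemma~3.4(2)]{Ni25}, $\psi(L)$ vanishes at large central frequencies. After rescaling the basis of the second layer, we may assume that it vanishes for $|\mu|\ge1$. Choose $\chi\in C_c^\infty(1/2,2)$ generating a dyadic partition of unity.

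For dyadic $1\le\rho\le R$, put $T=R/\rho$. Split $\chi(\rho|\mu|)=\sum_{j\in I_\rho}\chi_j(\mu)$ by a smooth partition of unity on the sphere, adapted to boundedly overlapping caps of radius $c/T$ with $c$ small. Then $\#I_\rho\lesssim T^{d_2-1}$, and $\chi_j$ is supported in the sector $\Omega_j$ of the form \eqref{eq:sector} over the $j$-th cap.

For $\rho=2R$, put $T=1$ and let $I_\rho$ have a single element $j$, with $\chi_j(\mu)=\sum_{\rho'>R}\chi(\rho'|\mu|)$ and $\Omega_j=\{|\mu|\le1/R\}$. Summing a geometric series shows that Proposition~\ref{prop:restr} also holds for this ball, with $\Lambda_0\sim1$.

In all cases $|\partial^\alpha\chi_j|\lesssim R^{|\alpha|}$. We write
\[
A_j=(F\psi)(L)\chi_j(\U),\qquad A^\rho=\sum_{j\in I_\rho}A_j,\qquad (F\psi)(L)=\sum_{1\le\rho\le2R}A^\rho ,
\]
and denote the convolution kernel of $A_j$ by $K_j$. The Plancherel estimate \cite[Lemma~3.4(1)]{Ni25}, which is valid on all two-step groups, gives
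\begin{equation}\label{eq:planch}
\|K_j\|_2^2\lesssim|\Omega_j|.
\end{equation}

\section{A localization on both layers}\label{sec:loc}

Fix a small $\eps>0$. For each $j$ choose any $\zeta_j\in R\Omega_j$, and put $H_j=\delta_{R^{1+\eps}}H_{\zeta_j}$.

\begin{proposition}\label{prop:loc}
On every two-step group, $\int_{G\setminus H_j}|K_j|\lesssim_{N,\eps}R^{-N}$ for all $N$.
\end{proposition}

\begin{proof}
Let $k_\psi\in\mathcal S(G)$ be the kernel of $\psi(L)$, and let $k=\chi_j(\U)k_\psi$. Since $\|\hat F\|_1\lesssim R^{1/2}$, Fourier inversion reduces the claim to the same bound for the Schwartz functions $e^{-itL}k$, $|t|\le R$.

After the partial Fourier transform, $u$ becomes $i\nabla_\mu$, and $P=(-iX_1,\dots,-iX_{d_1})$ becomes $-i\nabla_x+\frac12J_\mu x$. A direct computation gives
\[
i[L,x]=2P,\qquad i[L,P]=2J_\mu P,\qquad i[L,\nu\cdot u]=\langle J_\nu x,P\rangle .
\]
For a linear function $\ell=a\cdot x$ or $\ell=\nu\cdot u$, define respectively
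\begin{align*}
\ell(t)&=a\cdot x+a\cdot M_\mu(t)P,\\
\ell(t)&=\nu\cdot u+\tfrac12\langle J_\nu x,M_\mu(t)P\rangle+\tfrac12\int_0^t\langle J_\nu M_\mu(t')P,M_\mu'(t')P\rangle\,dt'.
\end{align*}
Then $\partial_t\ell(t)=i[L,\ell(t)]$ and $\ell(0)=\ell$. Hence $t'\mapsto e^{-it'L}\ell(t')^Ne^{-i(t-t')L}k$ is constant, and so
\begin{equation}\label{eq:egorov}
\|\ell^Ne^{-itL}k\|_2=\|\ell(t)^Nk\|_2 .
\end{equation}

Suppose now that $|\ell|\le1$ on $\delta_RH_{\zeta_j}$. As $|\zeta_j|\lesssim R$, this gives $|a|\lesssim1$ in the first case. In the second it gives $\|\nu\|_{\zeta_j}\le R^{-2}$, and so $|\nu|\lesssim R^{-1}$.

The operator $\ell(t)-\ell$ is a polynomial in $x$ and $P$ with coefficients $c(\mu)$. We have $M_\mu(t)=RM_{R\mu}(t/R)$. By Lemma~\ref{lem:box}(c) and (d), the coefficients are therefore $O(1)$ on the $1/R$-neighborhood of $\Omega_j$. Duhamel's formula for the orthogonal matrices $e^{2tJ_\mu}$ also gives $|\partial^\alpha c|\lesssim R^{1+|\alpha|}$ everywhere. On a ball of radius $1/R$ centered in $\Omega_j$, rescaled to unit size, we use the inequality
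\[
\|\partial^\alpha c\|_\infty\lesssim\|c\|_\infty^{1-|\alpha|/N'}\|c\|_{C^{N'}}^{|\alpha|/N'}
\]
with $N'$ large. It yields $|\partial^\alpha c|\lesssim_{\alpha,\eps'}R^{|\alpha|+\eps'}$ on $\Omega_j$ for every $\eps'>0$.

Now $k^\mu(x)=\chi_j(\mu)k_\psi^\mu(x)$, and each $\mu$-derivative in $\ell(t)$ carries a factor $O(1/R)$. So \eqref{eq:egorov} is $O_N(R)$ for every $N$.

By John's theorem, there are $d$ functions $\ell_i$ as above such that $\max_i|\ell_i|$ is comparable to the gauge of the convex set $\delta_RH_{\zeta_j}$. This set has measure $O(R^Q)$, and its gauge is at least $R^\eps$ outside $H_j$. The Cauchy--Schwarz inequality gives
\[
\int_{G\setminus H_j}|e^{-itL}k|\lesssim_NR^{1+Q/2-\eps(N-d/2)}\qquad\text{for all }N>d/2. \qedhere
\]
\end{proof}

We write $A_j'f=f*(K_j\one_{H_j})$. Then $A_j-A_j'$ has norm $O(R^{-N})$ on every $L^q$, for every $N$. By \eqref{eq:planch}, $\|K_j\|_1\lesssim R^C$.

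\section{Proof of Theorem \ref{thm:gamma}}\label{sec:proof}

\begin{proposition}\label{prop:main}
Assume $(\mathrm{Vol}_g)$ and let $0\le h\le\bar d_1/2$. Let $p=1$, or let $p=\ST{d_1-2h}$ with $d_1-2h>1$. Then
\[
\|A^\rho\|_{p\to p}\lessapprox(R^dT^{g-h})^\sigma .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: grouping the sectors.} Apply $(\mathrm{Vol}_g)$ to the ball of radius $2T$. Assign to each $j\in I_\rho$ a set $\Sigma$ of the cover with $|\Sigma\cap R\Omega_j|\gtrapprox|R\Omega_j|$, and choose $\zeta_j\in\Sigma\cap R\Omega_j$. It is enough to treat the indices assigned to a single $\Sigma$. All sums and unions in $j$ below run over these indices. Put
\[
S=\bigcup_jH_jH_jH_j,\qquad\Gamma=T^{-h}\sup_\Sigma\Lambda\cdot\sum_j|\Omega_j| .
\]
By Lemma~\ref{lem:box}(b), $|S|\lessapprox R^Q|\bigcup_{\zeta\in\Sigma}H_\zeta|$. By bounded overlap, $\sum_j|\Omega_j|\lessapprox R^{-d_2}|\Sigma|$. Hence
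\begin{equation}\label{eq:SG}
|S|\,\Gamma\lessapprox R^dT^{g-h}.
\end{equation}

By \eqref{eq:planch} and \eqref{eq:mono}, $\|\sum_jK_j\|_2^2\lesssim\sum_j|\Omega_j|\lesssim\Gamma$. The case $p=1$ now follows from the Cauchy--Schwarz inequality on $S$ and Proposition~\ref{prop:loc}.

Let $p>1$. We shall prove
\begin{equation}\label{eq:restricted}
\Big\|\sum_jA_jf\Big\|_p\lessapprox\big(1+(|S|\Gamma)^\sigma\big)|E|^{1/p}\qquad\text{whenever }|f|\le\one_E .
\end{equation}
This suffices. The norms of $\sum_jA_j$ on $L^1$ and $L^2$ are $O(R^C)$. So Marcinkiewicz interpolation gives strong type bounds at exponents arbitrarily close to $p$ on both sides, with an arbitrarily small power loss in $R$. The Riesz--Thorin theorem then gives the strong type bound at $p$.

\emph{Step 2: windows.} Write $H_j=V^j\times W^j$. Let $\beta_j\in C_c^\infty(W^j)$ be obtained from one fixed bump function $0\le\beta\le1$ by a linear map taking the unit ball to the John ellipsoid of $W^j$. Put
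\[
\phi_j(x,u)=\one_{V^j}(x)\beta_j(u),\qquad f_{j,z}=f\cdot\phi_j(z^{-1}\cdot),\qquad d_jz=\Big(\int\phi_j\Big)^{-1}dz .
\]
Then $\int\phi_j\sim|H_j|$ and $f=\int_Gf_{j,z}\,d_jz$. We claim that
\begin{equation}\label{eq:orth}
\sum_j\int_G\|\one_{\Omega_j}(\U)f_{j,z}\|_2^2\,d_jz\lesssim\|f\|_2^2 .
\end{equation}

Fix $x$ and the first component of $z$. As the second component of $z$ varies, the window in $u$ runs through all translates of $\beta_j$. Plancherel's theorem thus shows that the $j$-th summand is comparable to
\[
\iint|f^\mu(x)|^2\Big(|W^j|^{-1}\int_{\Omega_j}|\hat\beta_j(\mu'-\mu)|^2d\mu'\Big)d\mu\,dx .
\]
By Lemma~\ref{lem:box}(a), $W^j$ contains a ball of radius $\gtrsim R$. So the bracket is $O(\langle R\dist(\mu,\Omega_j)\rangle^{-d_2})$. A ball of radius $t/R$ meets $O(\langle t\rangle^{d_2-1})$ of the sectors. The sum of the brackets is therefore bounded, which proves \eqref{eq:orth}.

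The function $A_j'f_{j,z}$ is supported in $zH_jH_j$. So at any given point only a set of $z$ of $d_jz$-measure $O(1)$ contributes. By H\"older's inequality, for every measurable $Z\subseteq G$ and $1\le q<\infty$,
\begin{equation}\label{eq:local}
\Big\|A_j'\int_Zf_{j,z}\,d_jz\Big\|_q^q\lesssim\int_Z\|A_j'f_{j,z}\|_q^q\,d_jz .
\end{equation}

\emph{Step 3: sorting by mass.} For $N\in2^{\Z}$, let
\[
Z_{j,N}=\{z:N\le|E\cap zH_j|<2N\},\qquad f_j^N=\int_{Z_{j,N}}f_{j,z}\,d_jz .
\]
Then $|f_j^N|\le\one_E$ and $f=\sum_Nf_j^N$ for each $j$, and only $N\lesssim R^C$ occur. Since $\int|E\cap zH_j|\,d_jz\sim|E|$, we have
\begin{equation}\label{eq:mass}
\int_{Z_{j,N}}\|f_{j,z}\|_1^2\,d_jz\lesssim N|E| .
\end{equation}

By \eqref{eq:local}, \eqref{eq:mass} and \eqref{eq:planch}, $\|A_j'f_j^N\|_2^2\lesssim N|E|$. Also $\|A_j'f_j^N\|_1\lesssim R^C|E|$. So $\|A_j'f_j^N\|_p\lesssim R^CN^{1-1/p}|E|^{1/p}$. The terms with $N<R^{-C_1}$ therefore contribute $O(|E|^{1/p})$ in total if $C_1$ is large. It remains to estimate $g_N=\sum_jA_j'f_j^N$ for each of the $O(\log R)$ other values of $N$.

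If $y\in zH_jH_j$ with $z\in Z_{j,N}$, then $zH_j\subseteq yS$, and so $|E\cap yS|\ge N$. As $\int|E\cap yS|\,dy=|E||S|$, the function $g_N$ vanishes outside a set of measure at most $|E||S|/N$.

For its $L^2$ norm we use the bounded overlap of the $\Omega_j$ and then \eqref{eq:local}. Passing between $A_j$ and $A_j'$ produces errors $O(R^{-N'}|E|)$ with $N'$ arbitrarily large. These are harmless since $N\ge R^{-C_1}$, and we omit them. Proposition~\ref{prop:restr} and H\"older's inequality in $(j,z)$ give
\begin{align*}
\|g_N\|_2^2&\lesssim\sum_j\int_{Z_{j,N}}\|A_jf_{j,z}\|_2^2\,d_jz\\
&\lessapprox\Big(T^{-h}\sup_\Sigma\Lambda\sum_j|\Omega_j|\int_{Z_{j,N}}\|f_{j,z}\|_1^2\,d_jz\Big)^{2\sigma}
\Big(\sum_j\int_G\|\one_{\Omega_j}(\U)f_{j,z}\|_2^2\,d_jz\Big)^{1-2\sigma}.
\end{align*}
By \eqref{eq:mass} and \eqref{eq:orth}, this is $\lesssim(\Gamma N)^{2\sigma}|E|$. Finally, H\"older's inequality on the support gives
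\[
\|g_N\|_p\le(|E||S|/N)^\sigma\|g_N\|_2\lessapprox(|S|\Gamma)^\sigma|E|^{1/p}.
\]
This proves \eqref{eq:restricted}, and \eqref{eq:SG} completes the proof.
\end{proof}

Take $h=g$ and sum over $\rho$. By Section~\ref{sec:red} we obtain:
\begin{equation}\label{eq:conclusion}
\begin{gathered}
\text{if $(\mathrm{Vol}_g)$ holds with $2g\le\min\{\bar d_1,d_1-1\}$,}\\
\text{then (1) and (2) hold for }1\le p\le\ST{d_1-2g}.
\end{gathered}
\end{equation}
Together with Proposition~\ref{prop:vol}, this proves Theorem~\ref{thm:gamma}. With Lemmas~\ref{lem:const} and~\ref{lem:ex}, it proves all of Corollary~\ref{cor} except (e). By \eqref{eq:gamma}, it also proves Theorem~\ref{thm:main} unless $d_1+\bar d_1-2(d_2-1)=1$. Under \eqref{eq:dim} and since $\bar d_1$ is even, this exception means that $\bar d_1=d_1-1$ and $d_2=d_1$.

\begin{remark}
With $g=\gamma$ and $h=0$, Proposition~\ref{prop:main} needs no hypothesis on $G$. So on every two-step group and for $1\le p\le\ST{d_1}$, multipliers compactly supported in $(0,\infty)$ satisfy $\|F(L)\|_{p\to p}\lesssim\|F\|_{L^2_s}$ for $s>(d+\gamma)(1/p-1/2)$.
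\end{remark}

\section{The case of one-dimensional kernels}\label{sec:one}

Assume that $\bar d_1=d_1-1$ and $d_2\le d_1$. We prove
\begin{equation}\label{eq:43}
\|A^\rho\|_{4/3\to4/3}\lessapprox R^{d/4}.
\end{equation}
Since \eqref{eq:goal} for $p=1$ is already known, this completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}(e).

For $\rho=2R$, \eqref{eq:43} follows from Proposition~\ref{prop:main} with $h=0$ and interpolation. Let $\rho\le R$. Choose $\tilde\chi_j$ equal to $1$ on $\Omega_j$ and adapted to a slightly larger sector. These functions have bounded overlap, and their Fourier transforms are uniformly bounded in $L^1$. We interpolate between $p=1$ and $p=2$. The map $f\mapsto(\tilde\chi_j(\U)f)_j$ then has norm $O((\#I_\rho)^{2\sigma})$ from $L^p$ to $\ell^p(L^p)$, and $(g_j)\mapsto\sum_j\tilde\chi_j(\U)g_j$ is bounded from $\ell^p(L^p)$ to $L^p$. Hence
\[
\|A^\rho\|_{4/3\to4/3}\lesssim T^{(d_2-1)/2}\max_j\|A_j\|_{4/3\to4/3}.
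\]
As $d_2/2\le d/4$, it suffices to show that
\begin{equation}\label{eq:single}
\|A_j\|_{4/3\to4/3}\lessapprox T^{1/2}\rho^{d/4}.
\end{equation}

\subsection{A square function in the plane}
The following is a vector-valued variant of Carbery's estimate \cite{Ca83}. Its proof is the argument of Fefferman and C\'ordoba \cite{Fe73,Co77}. We use coordinates $y=(y_1,y_2)\in\R^2$ and write $D=-i\nabla_y$. For $q\in\Z^2$, let $Q_q$ be the rectangle where $(y_1/\rho,y_2/\rho^2)\in q+[0,1)^2$.

\begin{lemma}\label{lem:plane}
Let $\mathcal H$ be a self-adjoint operator on a separable Hilbert space $\mathfrak H$, with spectrum in $[1/C,CR]$, and let $\mathcal L=D_1^2+\mathcal HD_2$. If $g\in L^2(\R^2;\mathfrak H)$ has Fourier support in $\{|\xi_1|\le C\}$, then
\[
\Big\|\Big(\int_{|t|\le2R}\|e^{it\mathcal L}g\|_{L^2(Q_q)}^2dt\Big)^{1/2}\Big\|_{\ell^4_q}\lessapprox R^{1/2}\,\big\|\|g\|_{L^2(Q_q)}\big\|_{\ell^4_q}.
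\]
\end{lemma}

\begin{proof}
It suffices to prove
\begin{equation}\label{eq:L4}
\Big\|\Big(\int_{|t|\le2R}|e^{it\mathcal L}g|^2dt\Big)^{1/2}\Big\|_4\lessapprox R^{1/2}\|g\|_4 .
\end{equation}
Indeed, the lemma follows by applying \eqref{eq:L4} to $y\mapsto g(y+\cdot)$, with values in $L^2([-\rho,\rho]\times[-\rho^2,\rho^2];\mathfrak H)$.

Split the spectrum of $\mathcal H$ into $O(\log R)$ dyadic parts and dilate $y_2$. We may then assume that $\mathfrak H=L^2(d\alpha)$ and that $\mathcal H$ is multiplication by $h(\alpha)\in[1,2]$. Choose $\phi\in\mathcal S(\R)$ with $|\phi|\ge1$ on $[-2,2]$ and $\supp\hat\phi\subseteq[-1,1]$. Let $g_{\eta,\alpha}$ be the Fourier transform in $t$ of $\phi(t/R)e^{it\mathcal L}g(\cdot,\alpha)$, evaluated at $\eta$. Its frequencies satisfy $|\xi_1^2+h(\alpha)\xi_2-\eta|\le1/R$. Decompose $g=\sum_kg^k$ smoothly, with $|\xi_1-kR^{-1/2}|\le R^{-1/2}$ on the Fourier support of $g^k$.

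Suppose $(a,b)=\xi+\xi'$ is a sum of frequencies of $g_{\eta,\alpha}$ and $g_{\eta',\alpha'}$. Then $\xi_1^2/h(\alpha)+(a-\xi_1)^2/h(\alpha')$ is determined by $b$ up to $O(1/R)$. This quadratic in $\xi_1$ has leading coefficient $\sim1$, so $\xi_1$ lies in two intervals of length $O(R^{-1/2})$. The products $g^k_{\eta,\alpha}g^{k'}_{\eta',\alpha'}$ therefore have boundedly overlapping Fourier supports as $(k,k')$ varies, and
\[
\|g_{\eta,\alpha}g_{\eta',\alpha'}\|_2^2\lesssim\sum_{k,k'}\|g^k_{\eta,\alpha}g^{k'}_{\eta',\alpha'}\|_2^2 .
\]
Integrate in $\eta,\eta',\alpha,\alpha'$ and use Plancherel's theorem in $t$. The square of the left side of \eqref{eq:L4} is then at most a constant times
\begin{equation}\label{eq:sq}
\Big\|\sum_k\int|\phi(t/R)|^2|e^{it\mathcal L}g^k|^2dt\Big\|_2 .
\end{equation}

On $g^k(\cdot,\alpha)$, the operator $e^{it\mathcal L}$ translates $y_2$ by $th(\alpha)$ and convolves in $y_1$ with a kernel bounded by
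\[
C\langle t/R\rangle^{10}R^{-1/2}\big\langle R^{-1/2}(y_1+2tkR^{-1/2})\big\rangle^{-10}.
\]
Pair the function in \eqref{eq:sq} with $0\le w\in L^2$ and use the Cauchy--Schwarz inequality. The result is at most $CR\int\sum_k|g^k|^2\,\mathcal Mw$. Here $\mathcal M=\sum_{l\ge0}2^{-8l}\mathcal M_l$, and $\mathcal M_l$ is the maximal average over centered rectangles of size $C2^lR\times C2^lR^{1/2}$ and arbitrary direction. By C\'ordoba's theorem \cite{Co77}, $\|\mathcal M_l\|_{2\to2}\lesssim(\log R)^C$ uniformly in $l$. Finally, $\|(\sum_k|g^k|^2)^{1/2}\|_4\lesssim\|g\|_4$ by the Littlewood--Paley inequality for equally spaced intervals.
\end{proof}

\subsection{Transfer to the plane}
The kernel of $J_\mu$ is spanned by a unit vector $e(\mu)$ that is smooth and homogeneous of degree $0$, namely the normalized vector of Pfaffians. Let $\Pi_\mu$ be the projection onto $e(\mu)^\perp$. For $\theta\in S^{d_2-1}$ and $w\in e(\theta)^\perp$, put
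\[
\mathcal Ug(y;\theta,w)=c\int_0^\infty e^{i\lambda y_2}\lambda^a\,g^{\lambda\theta}\big(y_1e(\theta)+\lambda^{-1/2}w\big)\,d\lambda,\qquad a=\tfrac{d_2-1}2-\tfrac{d_1-1}4 .
\]
For a suitable $c$, this is an isometry from $L^2(G)$ into $L^2(\R^2;\mathfrak H)$, where $\mathfrak H=L^2(d\theta\,dw)$. It satisfies
\[
\mathcal UL=\mathcal L\,\mathcal U,\qquad \mathcal L=D_1^2+\mathcal HD_2,\qquad\mathcal H=|-i\nabla_w+\tfrac12J_\theta w|^2\gtrsim1 .
\]

Fix $j$, and let $\theta_0=\zeta_j/|\zeta_j|$, $e_0=e(\theta_0)$ and $B=\delta_2H_j$. By Lemma~\ref{lem:const}(b), points of $B$ satisfy $|x|\lessapprox R$, $|\Pi_{\theta_0}x|\lessapprox\rho$ and $|u|\lessapprox R\rho$. Cut $B$ into the slabs
\[
B_q=\{(x,u)\in B:(\langle x,e_0\rangle,\theta_0\cdot u)\in Q_q\}.
\]
Only $|q|\lessapprox T$ occur, and
\begin{equation}\label{eq:slab}
|B_q||\Omega_j|\lessapprox\rho^{d_1+2}(R\rho)^{d_2-1}\cdot\rho^{-1}R^{1-d_2}=\rho^d .
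\end{equation}

\begin{lemma}\label{lem:transfer}
Let $\psi_1\in C_c^\infty(0,\infty)$, $\chi_*\in\{\chi_j,\tilde\chi_j\}$ and $|t|\le\rho$. If $g$ is supported in $B_q$, then for all $N\in\mathbb N$ and $q'\in\Z^2$,
\[
\|\mathcal Ue^{itL}\chi_*(\U)\psi_1(L)g\|_{L^2(Q_{q'})}\lesssim_NR^{CN\eps}\langle q-q'\rangle^{-N}\min\{\|g\|_{4/3},\|g\|_2\},
\]
where $C$ is independent of $N$ and $\eps$.
\end{lemma}

\begin{proof}
Conjugation by $e^{it\mathcal L}$ turns $y_1$ into $y_1-2tD_1$ and $y_2$ into $y_2-t\mathcal H$. It therefore suffices to bound the $N$-th powers of
\begin{equation}\label{eq:Z}
\rho^{-1}(y_1-2tD_1)-q_1\qquad\text{and}\qquad\rho^{-2}(y_2-t\mathcal H)-q_2
\end{equation}
on $\mathcal U\chi_*(\U)\psi_1(L)g$.

Let $\parallel$ and $\perp$ refer to the direction $\theta_0$. Introduce the coordinates
\[
\mathsf x=x/\rho-q_1e_0,\qquad\mathsf u_\parallel=\theta_0\cdot u/\rho^2-q_2,\qquad\mathsf u_\perp=u_\perp/(R\rho),
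\]
which are $O(R^{2\eps})$ on $B_q$. Call a function of $\mu$ \emph{admissible} if it and all its derivatives with respect to $\rho^{-1}\partial_\parallel$ and $R^{-1}\partial_\perp$ are $O(1)$ on the enlarged sector. Examples are $\chi_*$, $(\rho|\mu|)^{-1}$ and the entries of $J_\mu$. If $\Psi$ is smooth and homogeneous of degree $0$, then $\Psi$ and $T(\Psi-\Psi(\theta_0))$ are admissible too.

With $\theta=\mu/|\mu|$ and $P$ as in Section~\ref{sec:loc}, the definition of $\mathcal U$ gives the correspondences
\begin{align*}
D_1&\leftrightarrow\langle P,e(\mu)\rangle,\qquad\qquad \mathcal H/\rho\leftrightarrow(\rho|\mu|)^{-1}\big(L-\langle P,e(\mu)\rangle^2\big),\\
y_1/\rho-q_1&\leftrightarrow\langle\mathsf x,e(\mu)\rangle+q_1(\langle e_0,e(\mu)\rangle-1),\\
y_2/\rho^2-q_2&\leftrightarrow(\theta\cdot\theta_0)\mathsf u_\parallel+q_2(\theta\cdot\theta_0-1)+T\theta_\perp\cdot\mathsf u_\perp+\frac{\langle\Pi_\mu(\mathsf x+q_1e_0),P\rangle}{2\rho|\mu|}+\frac{ia}{\rho^2|\mu|}.
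\end{align*}
So the operators \eqref{eq:Z} correspond to polynomials in $\mathsf x,\mathsf u,P$ whose coefficients are admissible up to a factor $R^{2\eps}$.

Commuting $\mathsf u$ with an admissible function gives an admissible function. The commutators of $P$ with $\mathsf x$ and $\mathsf u$ are affine in $\mathsf x$ with coefficients $O(R^{2\eps})$; for $\mathsf u_\parallel$ this uses $J_{\theta_0}e_0=0$. Hence the $N$-th powers, applied to $\chi_*(\U)\psi_1(L)g$, are sums of $O_N(1)$ terms
\[
c(\U)\,\mathsf x^{\alpha}\mathsf u^{\alpha'}\big(g*P_{i_1}\cdots P_{i_l}k_{\psi_1}\big),\qquad|c|\lesssim R^{CN\eps},\quad|\alpha|+|\alpha'|+l\le CN .
\]
By the group law, $|\mathsf x|+|\mathsf u|\lesssim R^{2\eps}\langle z\rangle$ on $B_qz$ for every $z\in G$. Since $k_{\psi_1}$ is a Schwartz function, Young's inequality bounds each term as required.
\end{proof}

\begin{proof}[Proof of \eqref{eq:single}]
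By Proposition~\ref{prop:loc}, \eqref{eq:local} and left invariance, it suffices to estimate $\langle A_jf,g\rangle$ for $f,g$ supported in $B$ with $\|f\|_{4/3}=\|g\|_4=1$.

Define $F_\tau$ by $\hat F_\tau(t)=\hat F(t+\tau)\one_{[0,\rho]}(t)$. Then
\[
F(L)=\rho^{-1}\int_{|\tau|\le2R}e^{i\tau L}F_\tau(L)\,d\tau,\qquad\int\|F_\tau\|_2^2\,d\tau\le\rho .
\]
Let $f_\tau=\mathcal U(F_\tau\psi)(L)\chi_j(\U)f$ and $\tilde g=\mathcal U\tilde\psi(L)\tilde\chi_j(\U)g$, where $\tilde\psi\in C_c^\infty(0,\infty)$ equals $1$ on $\supp\psi$. By H\"older's inequality,
\begin{equation}\label{eq:dual}
|\langle A_jf,g\rangle|\le\frac1\rho\Big\|\Big(\int\|f_\tau\|^2_{L^2(Q_q)}d\tau\Big)^{\frac12}\Big\|_{\ell_q^{4/3}}\Big\|\Big(\int_{|\tau|\le2R}\|e^{-i\tau\mathcal L}\tilde g\|^2_{L^2(Q_q)}d\tau\Big)^{\frac12}\Big\|_{\ell_q^4}.
\end{equation}

For the first factor, apply Proposition~\ref{prop:restr} with $\rho$ in place of $R$ and $h=(d_1-3)/2$. It gives
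\[
\|(F_\tau\psi)(L)\chi_j(\U)\|_{4/3\to2}\lessapprox|\Omega_j|^{1/4}\|F_\tau\|_2 .
\]
We use this for the contribution of $f\one_{B_{q'}}$ to $Q_q$ when $|q-q'|\le R^{(C+1)\eps}$. The other contributions are negligible by Lemma~\ref{lem:transfer} and Fourier inversion. Thus
\[
\|f_\tau\|_{L^2(Q_q)}\le\|F_\tau\|_2\sum_{q'}c_{q-q'}\|f\|_{L^{4/3}(B_{q'})},\qquad\sum_qc_q\lessapprox|\Omega_j|^{1/4}.
\]
So the first factor in \eqref{eq:dual} is $\lessapprox\rho^{1/2}|\Omega_j|^{1/4}$.

On the spectral support of $\tilde g$ we have $|D_1|\lesssim1$ and $1\lesssim\mathcal H\lesssim\rho$. By Lemma~\ref{lem:plane}, Lemma~\ref{lem:transfer} with $N=3$, and H\"older's inequality, the second factor is
\[
\lessapprox R^{1/2}\big\|\|g\|_{L^2(B_q)}\big\|_{\ell_q^4}\le R^{1/2}\max_q|B_q|^{1/4}.
\]
With \eqref{eq:slab} we conclude that $|\langle A_jf,g\rangle|\lessapprox(R/\rho)^{1/2}\rho^{d/4}$, which is \eqref{eq:single}.
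\end{proof}

\end{document}
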